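# Rational Dual Isomonodromic Deformations and Plane Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jimbo–Miwa–Môri–Sato systems that depend rationally on both the spectral variable and the scaling parameter are classified, in every rank and for arbitrary monodromy. An indecomposable system of rank $r$ determines a plane curve of degree $r$ and is, up to a scalar factor, the Laplace transform of a regular holonomic system on the plane. The irreducible systems correspond bijectively to local systems with pseudo-reflection monodromy around the curve and to rank one local systems on it. Harnad duality becomes the Radon transform and acts on the curve by projective duality. For systems with trivial monodromy, and for those arising from bispectral pairs, the curve is a union of lines.

## 1. Rational Isomonodromic Families

### 1.1 *Bispectral Pairs and the Scaling Flow.*

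Let
$$
\mathcal D_x=\partial_x-U(x,z),\qquad \mathcal D_z=\partial_z-N(x,z) \tag{1.1}
$$
be commuting operators whose coefficients are $r\times r$ matrices over $K=\mathbf C(x,z)$. We call such a pair a *family*. The monodromy of either operator is independent of the other variable.

Harnad [H2] constructed families with trivial monodromy from two examples of bispectral pairs [DG] of rank $1$ [W1]. He proposed a general correspondence between such pairs and mutually dual families that are rational in both variables. The duality in question [H1] acts on the systems of Jimbo, Miwa, Môri and Sato [JMMS]. We shall find all rational families of that type, with $x$ as the scaling parameter and with no assumption on the monodromy.

Fix $B=\operatorname{diag}(\beta_1,\dots,\beta_r)$ with distinct eigenvalues, as in [H2]. A *JMMS family* is a family of the form
$$
\mathcal D_x=\partial_x-zB-Q(x),\qquad 
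\mathcal D_z=\partial_z-xB-\sum_{i=1}^n\frac{N_i(x)}{z-\alpha_i},\tag{1.2}
$$
where the $\alpha_i$ are distinct constants and $Q,N_i$ are rational. Commutativity means
$$
\frac{dN_i}{dx}=[\alpha_iB+Q,\,N_i],\qquad \Big[B,\;xQ-\sum_iN_i\Big]=0. \tag{1.3}
$$
Up to a diagonal gauge transformation, these are the JMMS equations along the ray $xB$. For $r=n=2$ they reduce to the fifth Painlevé equation.

We call (1.2) *connected* if the only diagonal matrices commuting with all the $N_i$ are scalars. By (1.3), every JMMS family is a direct sum of connected ones.

### 1.2 *Earlier Work and Results.*

Further families were obtained by dressing in [H3], where conditions for rationality were asked for. The classifications known to me in the irregular case concern rank $2$. Kitaev, Law and McLeod [KLM] found the rational solutions of the fifth Painlevé equation, and Diarra and Loray [DL] classified the solutions of irregular Garnier systems that are algebraic in all the times. For Fuchsian systems, Cousin [C] related algebraicity to finite braid orbits, and Girand [G] built algebraic solutions from a connection on the complement of a plane quintic.

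The interpretation of Harnad duality as a Laplace transform in $z$ is known [SW], [Bo], [Y]. So is the relation between the Fourier transform, the Radon transform and projective duality [Br]. Both ideas are used in section 4.

The main new point is that rationality alone forces a solution of (1.3), of any rank and with any number of poles, to come from a regular system on a plane (Theorems 1 and 2). Every reduced plane curve occurs. Theorem 3 then computes the dual family.

### 1.3 *Gauge Equivalence.*

To (1.1) we attach the $K$-vector space $M$ with basis $v=(v_1,\dots,v_r)^t$ and derivations $\partial_xv=Uv$, $\partial_zv=Nv$. Two families are *gauge equivalent* if their modules are isomorphic. A family is *irreducible* if $M$ has no proper nonzero subspace stable under both derivations. A point is *apparent* for an equation if there is a fundamental solution in formal Laurent series at that point.

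We need a standard local fact (cf. [Ma2]).

**Lemma 1.** *Let $k$ be $\mathbf C(z)$ or $\mathbf C(x)$, with its derivation $\delta$. Let $V$ be a finite dimensional $k((s))$-space with commuting connections $\partial_s,\delta$. After a finite extension of $k$ and a ramification of $s$, there is a decomposition $V=\bigoplus V_\varphi$, with $\varphi\in s^{-1}k[s^{-1}]$, in which each $V_\varphi$ has a basis $u$ satisfying*
$$
s\partial_su=(s\partial_s\varphi+\Theta)u,\qquad \delta u=(\delta\varphi+\Omega)u,\qquad \delta\Theta=[\Omega,\Theta].\tag{1.4}
$$
*Here $\Theta,\Omega$ are matrices over $k$, and the eigenvalues of $\Theta$ are complex numbers with real parts in $[0,1)$. The $k[[s]]$-lattice spanned by these bases is canonical.*

*Proof.* The Levelt–Turrittin theorem gives the decomposition and the first equation, with no two eigenvalues of $\Theta$ differing by a nonzero integer. For $\varphi\ne\varphi'$, the component $V_\varphi\to V_{\varphi'}$ of $\delta$ is linear and commutes with $\partial_s$, so it vanishes.

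Write $\delta u=(\delta\varphi+\sum\Omega_js^j)u$. For $j\neq0$, commutativity gives $j\Omega_j+[\Omega_j,\Theta]=0$, so $\Omega_j=0$. For $j=0$ it gives the third equation, which shows that the eigenvalues are constant. Shearing moves them into the stated strip, and the lattice is then Deligne's canonical lattice in each summand. ∎

The $\varphi$ are called the *exponential parts*. At an apparent point we use the lattice spanned by the horizontal vectors. It is stable under both derivations, even if the point moves.

Every JMMS family has the following gauge invariant property.

**(Z)** Over $\mathbf C(x)$, the operator $\mathcal D_z$ has regular singularities at finitely many constant points and is apparent at all other finite points. Its exponential parts at $z=\infty$ are $x\beta_az$, with distinct constants $\beta_1,\dots,\beta_r$.

**Lemma 2.** *A family satisfying* (Z) *is gauge equivalent to a JMMS family in which the eigenvalues of all the $N_i$ have real parts in $[0,1)$.*

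*Proof.* Define a vector bundle $E$ on the $z$-sphere over $\mathbf C(x)$, using the canonical lattices at the finite points. At infinity, $M$ splits formally into lines with generators $u_a$ satisfying
$$
\partial_zu_a=(x\beta_a+O(z^{-1}))u_a,\qquad \partial_xu_a=(z\beta_a+O(1))u_a .
$$
There we use the lattice spanned by the $z^{n_a}u_a$, for integers $n_a$.

For large $n_a$ we have $H^1(E)=0$. If $E$ has a nonzero section, multiply it by a power of $z$ so that it does not vanish at infinity. Choose $a$ for which its $a$-th component there is nonzero, and lower $n_a$ by one. Both $h^0$ and the degree drop by one, so $H^1$ remains zero. Repeating this, we reach $H^0=H^1=0$, that is, $E\cong\mathcal O(-1)^r$. Raising every $n_a$ by one makes $E$ trivial.

Take the basis of global sections whose values at infinity are those of the $z^{n_a}u_a$. In this basis, $U$ has no finite poles in $z$ and equals $zB+O(1)$. The matrix $N$ has simple poles, at constant points only, and equals $xB+O(z^{-1})$. ∎

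## 2. The Plane Curve of a Family

### 2.1 *Normalized Families.*

Call a plane curve $f(z,\mu)=0$ of degree $r\geq1$ *admissible* if the top homogeneous part of $f$ is $\prod_{a=1}^r(\mu-\beta_az)$ with distinct $\beta_a$. Every reduced projective plane curve is admissible in generic coordinates.

The counterpart of (Z) in the other variable is the following property.

**(X)** Over $\mathbf C(z)$, the operator $\mathcal D_x$ is at worst regular singular at $x=0$ and is apparent at all other finite points. Its exponential parts at $x=\infty$ are $x\mu_1(z),\dots,x\mu_r(z)$, with algebraic functions $\mu_a$.

The *curve* of such a family is $\prod_a(\mu-\mu_a(z))=0$. A family is *normalized* if it satisfies (X) and (Z) and its curve is admissible.

**Theorem 1.** *Every connected JMMS family becomes normalized when a suitable rational scalar function of $x$ is added to $Q$. The asymptotic slopes of its curve are $\beta_1,\dots,\beta_r$.*

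No condition is imposed on the poles of $Q$ and $N_i$, or on their growth at infinity. The added scalar multiplies the wave function by a function of $x$ and leaves the $N_i$ unchanged.

### 2.2 *Proof of Theorem 1.*

We begin by making $\operatorname{tr}Q=0$. The proof rests on the cancellation of $B$ in
$$
(x\partial_x-z\partial_z)v=\Big(xQ-\sum_i\frac{zN_i}{z-\alpha_i}\Big)v, \tag{2.1}
$$
whose right side is regular at $z=\infty$.

*Step 1. A vector bundle near $x=x_0$.* Fix $x_0\in\mathbf P^1$, with local parameter $t=x-x_0$ or $t=1/x$. Apply Lemma 1 with $\delta=\partial_z$ and a suitable root $s$ of $t$. The canonical lattice is Galois invariant, so it descends to a $\mathbf C(z)[[s]]$-lattice $\widehat E$.

On the regular surface $S=\mathbf P^1_z\times\operatorname{Spec}\mathbf C[[s]]$, define a sheaf $E$ of rational sections of $M$ by two conditions. Along $s=0$ the sections lie in $\widehat E$. Along every other prime divisor their coordinates in the basis $v$ are regular. This sheaf is coherent and reflexive, hence locally free. A covariant derivative along a regular vector field preserves $E$ on an open set as soon as it does so in codimension one.

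Let $\kappa\ge0$ be the largest pole order in $t$ of the exponential parts, and write $\varphi=g_\varphi(z)t^{-\kappa}+\cdots$. Put $\epsilon=(t/x)\,dx/dt$. Its value $\epsilon_0$ at $t=0$ is $1$, $0$ or $-1$ according as $x_0=0$, $x_0\in\mathbf C^*$ or $x_0=\infty$. Define
$$
T=t^\kappa\, t\partial_t,\qquad T'=t^\kappa(t\partial_t-\epsilon z\partial_z)=t^\kappa\epsilon\,(x\partial_x-z\partial_z).\tag{2.2}
$$
By (1.4), the operators $T$, $T'$ and $t^\kappa\partial_z$ preserve $\widehat E$. By (1.2) and (2.1), $T$ preserves $E$ where $z\ne\infty$, while $T'$ and $t^\kappa\partial_z$ preserve $E$ where $z\ne\alpha_1,\dots,\alpha_n$. These two open sets cover $S$.

*Step 2. A criterion for scalars.* Let $\ell$ be a linear endomorphism of $\widehat E$ commuting with $\partial_z$. Suppose that on each $\widehat E/s^m\widehat E$ it is a polynomial in $T$, and also a polynomial in $T'$, with complex coefficients. We claim that $\ell$ is a scalar.

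By Step 1, $\ell$ preserves each sheaf $E/s^mE$. By the theorem on formal functions, it comes from a global endomorphism of $E$. Over $\mathbf C((s))$ the bundle is trivial with basis $v$, so $\ell v=\Pi v$ with $\Pi$ independent of $z$. Since $\ell$ commutes with $\partial_z$, the matrix $\Pi$ commutes with $B$ and with all the $N_i$. Connectedness makes it scalar.

*Step 3. Bounds on the irregularity.* Suppose $\kappa>0$. Then $T$, $T'$ and $t^\kappa\partial_z$ act linearly on $E/sE$, with respective eigenvalues
$$
-\kappa g_\varphi,\qquad -(\kappa g_\varphi+\epsilon_0zg_\varphi'),\qquad g_\varphi' .\tag{2.3}
$$
Their characteristic polynomials are regular on the corresponding open sets. Hence $g_\varphi$ is integral over $\mathbf C[z]$, and the last two expressions in (2.3) are bounded on all branches at $z=\infty$.

A nonconstant $g_\varphi$ therefore has a branch $g_\varphi\sim cz^p$ with $p>0$. The two bounds give $\kappa+\epsilon_0p=0$ and $p\le1$. This is possible only if $x_0=\infty$ and $\kappa\le1$.

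Suppose now that $x_0$ is finite and $\kappa>0$, or that $x_0=\infty$ and $\kappa>1$. All the $g_\varphi$ are then constant, and they are not all zero. Since $\operatorname{tr}U=z\operatorname{tr}B$, we have $\sum g_\varphi\dim V_\varphi=0$. So the $g_\varphi$ take at least two values.

Group the $V_\varphi$ according to the value $c$ of $g_\varphi$. Modulo $s^m$, both $T+\kappa c$ and $T'+\kappa c$ are nilpotent on the corresponding summand of $\widehat E$. The projector onto one such summand thus satisfies the hypothesis of Step 2 without being scalar. This contradiction shows that $\kappa=0$ at every finite point, and that $\kappa\le1$ at infinity.

*Step 4. The points $x_0\in\mathbf C^*$.* Here $\kappa=\epsilon_0=0$, and we may take $s=t$. By (1.4), the linear map defined by $\ell u=\Theta u$ commutes with both derivations.

Each of $T-\ell$ and $T'-\ell$ acts on $t^j\widehat E/t^{j+1}\widehat E$ as multiplication by $j$. On $\widehat E/t^m\widehat E$ these operators are therefore diagonalizable, and they commute with $\ell$. Distinct eigenvalues $e$ of $\Theta$ are incongruent modulo $\mathbf Z$. Hence $\ell=T-j$ on the generalized eigenspace of $T$ for $e+j$, and likewise for $T'$. So $\ell$ is a polynomial in either operator, and in particular is defined over $\mathbf C(z)$.

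By Step 2, $\Theta$ is a scalar $e$. Subtracting $e/(x-x_0)$ from $Q$ makes $x_0$ apparent. We do this at each nonzero finite pole of $Q$, which changes no exponential part.

*Step 5. The point $x_0=\infty$.* By Step 3 we may use (2.2) with $\kappa=1$, and write $\varphi=x\mu_\varphi(z)+\text{lower powers of }x$. As before, the $\mu_\varphi$ are integral over $\mathbf C[z]$.

The vector field $\partial_z$ vanishes at $z=\infty$. So $x^{-1}\partial_z$ acts linearly on the free $\mathbf C[[s]]$-module $E|_{z=\infty}$, and by (1.2) its characteristic polynomial is that of $B$. Reducing modulo $s$, we see that the $r$ eigenvalues $\mu_\varphi'$ tend to $\beta_1,\dots,\beta_r$. There are thus $r$ distinct functions $\mu_a=\beta_az+o(z)$.

The Galois group of the ramification $s\mapsto t$ permutes the $\varphi$ and preserves their coefficients of $x$. These coefficients are distinct, so each $\varphi$ is fixed and contains no fractional power. Hence $\varphi=x\mu_a$. Finally, integrality and the growth at infinity show that $\prod(\mu-\mu_a)$ is a polynomial of degree $r$ with top part $\prod(\mu-\beta_az)$. ∎

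## 3. Classification

### 3.1 *Laplace Transforms of Regular Systems.*

We use the standard theory of algebraic $\mathcal D$-modules [HTT]. Regularity always includes regularity at infinity.

Let $\mathcal R$ be a holonomic module over the Weyl algebra in $(z,\mu)$. Put
$$
x=-\partial_\mu,\qquad \partial_x=\mu,\qquad \mathcal L\mathcal R=K\otimes_{\mathbf C[x,z]}\mathcal R .\tag{3.1}
$$
This is the algebraic form of $u\mapsto\int e^{x\mu}u(z,\mu)\,d\mu$. The functor $\mathcal L$ is exact, and $\mathcal L\mathcal R$ is the module of a family.

Lines $z=\text{const}$ will be called *vertical*. The *curve of $\mathcal R$* is $\sum m_jC_j$, where $C_j$ runs over the nonvertical irreducible curves and $m_j$ is the multiplicity of the conormal variety of $C_j$ in the characteristic cycle of $\mathcal R$.

Two known results are needed. The first is a standard consequence of the stationary phase formula.

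**Theorem A** (see [Ma1], [S]). *A holonomic module on the $\mu$-line is regular if and only if, as a module in $x$, it has no finite singularity other than $0$, is regular at $0$, and has only exponential parts of the form $cx$ at infinity. In that case the multiplicity of $cx$ equals that of the cotangent fibre over $\mu=c$ in the characteristic cycle.*

**Theorem B** (Roucairol [R]). *Let $\mathcal R$ be regular holonomic on the plane, and let $\xi\ne0$. At any $z_0\in\mathbf P^1$, the nonzero exponential parts of $\mathcal R/(\partial_\mu+\xi)\mathcal R$ are the polar parts of $\xi\mu(z)$. Here $\mu(z)$ runs, with multiplicity, over the branches of the curve of $\mathcal R$ that are unbounded at $z_0$.*

Any finite set of holonomic modules is defined over a countable field $k_0\subset\mathbf C$. Call $c\in\mathbf C$ *generic* if it is transcendental over $k_0$. The fibre at $z=c$ and the module over $\mathbf C(z)$ are then scalar extensions of the same module over $k_0(z)$. We use this to pass between the two, and similarly for $x$.

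### 3.2 *The Classification Theorem.*

A *pseudo-reflection* is an invertible matrix $g$ with $\operatorname{rk}(g-I)=1$.

**Theorem 2.** *Let $C$ be an admissible curve of degree $r$.*

(a) *If $\mathcal R$ is regular holonomic with curve $C$, then $\mathcal L\mathcal R$ is gauge equivalent to a normalized JMMS family of rank $r$ with curve $C$.*

(b) *Every normalized family with curve $C$ arises in this way.*

(c) *The gauge classes of irreducible normalized families with curve $C$ correspond bijectively to the isomorphism classes of objects of the following two kinds:*

* *irreducible representations of $\pi_1(\mathbf C^2\setminus(C\cup V))$ that send the meridians of $C$ to pseudo-reflections, where $V$ is a finite union of vertical lines;*
* *if $C$ is irreducible, rank one local systems on a nonempty smooth Zariski open subset of $C$.*

*Objects are identified if they agree after enlarging $V$ or shrinking the open subset.*

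*Proof.* (a) Theorem A, applied on the generic vertical line, shows that $\mathcal L\mathcal R$ has rank $r$ and satisfies (X) with curve $C$. It also shows that $\mathbf C(z)\otimes\mathcal R[x^{-1}]$ is free of rank $r$ over $\mathbf C(z)[x^{\pm1}]$. In a basis of this module, $U$ and $N$ have poles only at $x=0$ and at constant values of $z$.

Apply Theorem B at a generic $x=\xi$. No branch of $C$ is unbounded at a finite point, so the finite singularities in $z$ are regular. At infinity, admissibility gives $\mu_a=\beta_az+O(1)$, so the exponential parts are $x\beta_az$. If some $\beta_a=0$, the multiplicity of the zero part follows from the rank. Thus (Z) holds, and Lemma 2 applies.

(b) Let $M$ be normalized. By (X), the lattices at the apparent points define a free $\mathbf C(z)[x^{\pm1}]$-module $M^\circ\subset M$ of rank $r$, stable under both derivations. For a suitable polynomial $q(z)$, a basis of $M^\circ$ spans a holonomic module $\mathcal N$ over $\mathbf C[x^{\pm1},z,q^{-1}]$. We regard $\mathcal N$ as a module in $(z,\mu)$ through (3.1). By Theorem A it is regular on generic vertical lines and has curve $C$. It remains to obtain regularity in the $z$ direction.

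By the Riemann–Hilbert correspondence, there is a regular holonomic $\mathcal R_0$ with the same de Rham complex as $\mathcal N$. A generic vertical line is noncharacteristic for both modules, so their restrictions to it have isomorphic de Rham complexes. Both restrictions are regular, so they are isomorphic. In particular, $\mathcal R_0$ has curve $C$. Put
$$
H=\operatorname{Hom}_{\mathbf C(z)\langle x,\partial_x\rangle}\big(\mathbf C(z)\otimes\mathcal R_0,\;M^\circ\big).
$$
This is a finite dimensional $\mathbf C(z)$-space with the connection $h\mapsto[\partial_z,h]$. The evaluation map
$$
H\otimes_{\mathbf C[z]}\mathcal R_0\longrightarrow M^\circ \tag{3.2}
$$
commutes with all the operators. It is surjective, because the generic fibres of $\mathcal R_0$ and $\mathcal N$ are isomorphic and Hom commutes with extension of scalars.

We claim that $H$ is regular. Since $M^\circ$ is torsion free, $H$ embeds in $\operatorname{Hom}_K(\mathcal L\mathcal R_0,M)$ as a space of $\partial_x$-horizontal vectors. Such vectors are independent over $K$ if they are independent over $\mathbf C(z)$. Hence $K\otimes H$ is a submodule of $\operatorname{Hom}_K(\mathcal L\mathcal R_0,M)$.

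Both $M$ and, by (a), $\mathcal L\mathcal R_0$ satisfy (Z). So $H$ is regular at all finite points, and its exponential parts at infinity are among the $x(\beta_a-\beta_b)z$. But $H$ does not depend on $x$, so these exponential parts vanish. This proves the claim.

A basis of $H$ spans a regular connection $H_0$ on the complement of finitely many points of the $z$-line. The image $\mathcal R_1$ of $H_0\otimes\mathcal R_0$ under (3.2) is regular holonomic, and
$$
\mathbf C(z)\,\mathcal R_1=M^\circ,\qquad \mathcal L\mathcal R_1=M.\tag{3.3}
$$
Its curve is $C$ by Theorem A.

(c) If $\mathcal R$ is simple and $\mathcal L\mathcal R\ne0$, then $\mathcal R$ embeds in $\mathcal L\mathcal R$. By clearing denominators, every nonzero Weyl submodule of $\mathcal L\mathcal R$ meets $\mathcal R$, and so contains it. Thus $\mathcal L\mathcal R$ is irreducible and determines $\mathcal R$. Conversely, if $M$ is irreducible, exactness shows that it is the transform of a composition factor of $\mathcal R_1$.

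It remains to list the simple regular modules with curve $C$. A simple regular module is the minimal extension of an irreducible local system on a smooth locally closed subvariety. There are three cases.

* If the support is a point or a vertical line, the curve of the module is zero.
* If the support is a nonvertical curve, its multiplicity is the rank of the local system.
* If the support is the plane and the monodromy is $\rho$, the multiplicity of a curve with meridian $\gamma$ is $\operatorname{rk}(\rho(\gamma)-I)$.

Since $C$ is reduced, we obtain exactly the stated list. ∎

## 4. Relation between Harnad Duality and Projective Duality

### 4.1 *The Radon Transform.*

Factor the residues in (1.2) as $N_i=G_iF_i$ over $\mathbf C(x)$, where $F_i$ has $\operatorname{rk}N_i$ rows. Multiplying (1.3) by a left inverse of $G_i$ gives
$$
F_i'+F_i(\alpha_iB+Q)=\Gamma_iF_i \tag{4.1}
$$
for rational matrices $\Gamma_i$. Assemble the blocks into matrices $F$, $G$, $\Gamma=\operatorname{diag}(\Gamma_i)$ and $A=\operatorname{diag}(\alpha_iI)$. Up to signs and a rescaling of the dual variable by $x$, the dual family of [H1] is
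$$
\widetilde{\mathcal D}_x=\partial_x+\lambda A+x^{-1}FG-\Gamma,\qquad
\widetilde{\mathcal D}_\lambda=\partial_\lambda+xA+F(\lambda-B)^{-1}G.\tag{4.2}
$$

Use $(\lambda,\nu)$ as coordinates on the plane of lines $\mu=\lambda z+\nu$. The Radon transform of $\mathcal R$ is
$$
\operatorname{Rad}\mathcal R=\mathcal R[\lambda]\big/(\partial_z+\lambda\partial_\mu)\mathcal R[\lambda],\tag{4.3}
$$
on which $\nu$, $\partial_\nu$, $\partial_\lambda$ act as $\mu-\lambda z$, $\partial_\mu$, $\partial_\lambda+z\partial_\mu$. It is the degree zero direct image of the pullback of $\mathcal R$ to the incidence variety. It is therefore regular holonomic if $\mathcal R$ is.

Write $C^\vee$ for the sum of the dual curves of the nonlinear components of $C$, and $p^\vee$ for the line dual to a point $p$.

**Theorem 3.** *Let (1.2) be normalized, with module $M$ and curve $C$. Suppose that no $N_i$ has a positive integer eigenvalue. Then there is a regular holonomic $\mathcal R$ such that $M=\mathcal L\mathcal R$ and the dual family (4.2) is $\mathcal L(\operatorname{Rad}\mathcal R)$. The curve of the dual family is*
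$$
C^\vee+\sum_pm_p\,p^\vee,\tag{4.4}
$$
*where $m_p$ is the multiplicity of the cotangent fibre at $p\in\mathbf C^2$ in the characteristic cycle of $\mathcal R$. Consequently*
$$
\sum_i\operatorname{rk}N_i=\deg C^\vee+\sum_pm_p.\tag{4.5}
$$
*If $M$ is irreducible and no $N_i$ has a nonzero integer eigenvalue, $\mathcal R$ may be taken to be the simple module that classifies $M$ in Theorem 2. With no hypothesis on the eigenvalues, one still has $\sum_i\operatorname{rk}N_i\ge\deg C^\vee$.*

By Lemma 2, both eigenvalue conditions can be met in every gauge class.

*Proof.* Let $\mathcal H\subset M$ be the $\mathbf C(x)\langle z,\partial_z\rangle$-module generated by the $v_a$. It is stable under $\partial_x$. The poles of $\mathcal D_x$ are at constant points, so $d(x)v_a\in M^\circ$ for some nonzero polynomial $d$. By (3.3), the elements $d(x)v_a$ lie in some localization $\mathcal R_1[q(z)^{-1}]$. They therefore generate a regular holonomic module $\mathcal R$, and $\mathbf C(x)\mathcal R=\mathcal H$.

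Once $x=-\partial_\mu=-\partial_\nu$ is inverted, the relation in (4.3) reads $\lambda=x^{-1}\partial_z$. Division with remainder in $\lambda$ identifies $(\operatorname{Rad}\mathcal R)[x^{-1}]$ with $\mathcal R[x^{-1}]$, with the actions
$$
\lambda=x^{-1}\partial_z,\qquad \partial_\lambda=-xz,\qquad \nu=\partial_x-x^{-1}\partial_z\,z.\tag{4.6}
$$
Hence $\mathcal L(\operatorname{Rad}\mathcal R)=\mathbf C(x,\lambda)\otimes_{\mathbf C(x)[\lambda]}\mathcal H$, and its $x$-derivation is $\nu$.

Put $w=(z-A)^{-1}Fv$. Equations (1.2) and (4.1) give
$$
zw=Aw+Fv,\qquad \partial_zv=xBv+Gw,\qquad \partial_xw=\Gamma w+FBv.
$$
Multiplying the second equation by $\prod_{j\ne i}(z-\alpha_j)$ shows that the block $w_i$ has entries in $\mathcal H$. By (4.6), the three equations become
$$
\partial_\lambda w=-xAw-xFv,\qquad x(\lambda-B)v=Gw,\qquad \nu w=(\Gamma-\lambda A-x^{-1}FG)w.
$$
So the entries of $w$ span $\mathcal L(\operatorname{Rad}\mathcal R)$ and satisfy (4.2).

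To prove their independence, suppose that $\sum_{j\le k}c_j\partial_z^jw=0$, with row vectors $c_j$ over $\mathbf C(x)$. In the basis $v$, the coefficient of $(z-\alpha_i)^{-k-1}$ is
$$
c_{k,i}\,F_i(N_i-1)\cdots(N_i-k).
$$
The rows of $F_i$ are independent, and the other factors are invertible by hypothesis. Thus $c_k=0$, and inductively all the $c_j$ vanish. This identifies the dual family.

The substitution (4.6) and its inverse preserve the order filtrations, in which $x^{-1}$ has order $-1$. Localizing a good filtration at $x$ localizes its graded module. Over $x\ne0$, the characteristic cycles of $\mathcal R$ and $\operatorname{Rad}\mathcal R$ therefore correspond under the symbol of (4.6).

On the conormal variety of a curve, this symbol is $\lambda=d\mu/dz$, $\nu=\mu-z\,d\mu/dz$. It sends a nonlinear component to its dual curve, and a line to a point. It sends the cotangent fibre at $p$ to the conormal variety of $p^\vee$. This proves (4.4).

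The line at infinity is not tangent to $C$, so $C^\vee$ has degree $\deg C^\vee$ in $\nu$. Theorem A now gives (4.5). Without the eigenvalue hypothesis the entries of $w$ still span, which gives the inequality.

Finally, let $M$ be irreducible, with simple submodule $\mathcal S$. The quotient $\mathcal H/\mathbf C(x)\mathcal S$ is torsion in $z$. After extending scalars it is a sum of delta modules at points $a$, on which $(z-a)\partial_z$ has negative integer eigenvalues. On a finite length quotient of the local lattice spanned by $v$, its eigenvalues are $e+j$ with $j\ge0$. Here $e$ is an eigenvalue of $N_i$ if $a=\alpha_i$, and $e=0$ otherwise. If no $e$ is a negative integer, the image of $v$ in the quotient vanishes. Then $\mathcal H=\mathbf C(x)\mathcal S$, and we may take $\mathcal R=\mathcal S$. ∎

### 4.2 *Trivial Monodromy and Bispectrality.*

We can now locate the families considered in [H2]. Say that (1.2) has *trivial monodromy* if $\mathcal D_z$ has a fundamental solution $R(x,z)e^{xzB}$ with $R\in GL_r(K)$.

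**Proposition 4.** *The curve of a normalized JMMS family is a union of lines in each of the following cases.*

(a) *The module is generated by an element $\psi$ with $\Lambda\psi=h(x)\psi$, where $\Lambda\in\mathbf C(z)[\partial_z]$ is monic of positive order and $h$ is a polynomial.*

(b) *The monodromy is trivial.*

*Up to a scalar factor $x^\sigma$ and a diagonal gauge transformation over $\mathbf C(x)$, the connected families in* (b) *are all obtained from the following data:*

* *$r$ lines with distinct finite slopes;*
* *at finitely many points $p$ of the plane, a finite $\mathbf Z$-indexed filtration of the complex vector space whose basis is the set of lines through $p$;*
* *integers $n_a$ at infinity that make the resulting bundle trivial.*

*Conversely, any choice of lines and filtrations admits such integers and gives a JMMS family with trivial monodromy.*

*Proof.* (a) The projection of $\psi$ to the formal line with exponential part $x\mu_a$ is nonzero. If $\mu_a'\neq0$, comparison of the highest powers of $x$ shows that $(\mu_a')^{\operatorname{ord}\Lambda}$ is the leading coefficient of $h$. So $\mu_a'$ is constant.

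(b) The basis $u=R^{-1}v$ satisfies $\partial_zu=xBu$. Commutativity and rationality force $\partial_xu_a=(\beta_az+q_a(x))u_a$. By (X), after rescaling $u_a$ we have $q_a=c_a+\sigma_a/x$ with $0\le\operatorname{Re}\sigma_a<1$. The curve consists of the lines $\mu=\beta_az+c_a$.

At $z=\alpha$, the formal vectors $\varepsilon_a=e^{-x\beta_a(z-\alpha)}u_a$ satisfy
$$
\partial_z\varepsilon_a=0,\qquad \partial_x\varepsilon_a=(\beta_a\alpha+c_a+\sigma_a/x)\varepsilon_a .
$$
A lattice stable under $(z-\alpha)\partial_z$ is generated by spaces $(z-\alpha)^j\mathcal F_j$, where $\mathcal F_j$ is an increasing filtration of $\bigoplus\mathbf C(x)\varepsilon_a$. It is stable under $\partial_x$ exactly when each $\mathcal F_j$ is spanned by constant combinations of vectors $\varepsilon_a$ having the same pair $(\beta_a\alpha+c_a,\sigma_a)$. Such combinations involve only lines through a single point.

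If the $\sigma_a$ were not all equal, every lattice would split accordingly and the family would be disconnected. This gives the stated data. The converse follows from the proof of Lemma 2, applied to these lattices. ∎

The filtrations play the role of Wilson's one-point conditions, with the points now lying in a plane.

Wilson's involution itself is an instance of Harnad duality at a fixed parameter value. Let $(X,Z)$ be a Calogero–Moser pair, so that $P=[X,Z]+I$ has rank one. Let $\psi=e^{xz}\det\big(I-(X+x)^{-1}(Z+z)^{-1}\big)$ be its wave function [W2]. The operator
$$
\nabla_{X,Z}=\partial_z+X-P(Z+z)^{-1}\tag{4.7}
$$
annihilates $(Z+z)e^{-zX}$, so its monodromy is trivial. It determines $\psi$, because $(X+x)(Z+z)-P=(Z+z)(X+x)-I$ gives
$$
\det\big(x+X-P(Z+z)^{-1}\big)=\det(x+X)\,e^{-xz}\psi(x,z).
$$
Take $(A,B,F,G)=(-Z,-X,I,P)$ and $x=1$ in the formula (4.2) for $\widetilde{\mathcal D}_\lambda$. The result is $\partial_\lambda-Z+(X+\lambda)^{-1}P$, which is the contragredient of $\nabla_{Z^t,X^t}$. The map $(X,Z)\mapsto(Z^t,X^t)$ is the bispectral involution. Its relation to the quantum form of the duality, for Gaudin models, is due to Mukhin, Tarasov and Varchenko [MTV].

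### 4.3 *Examples.*

(i) In the two examples of [H2], with the translation parameter set to zero, the wave functions are rational multiples of $e^{\omega xz}$, where $\omega^r=1$ and $r=2,3$. The curve is the set of concurrent lines $\mu^r=z^r$.

(ii) Let $f=\prod f_j$ be any admissible curve, with irreducible factors $f_j$, and let $s_j\notin\mathbf Z$. The monodromy of $\prod f_j^{s_j}$ satisfies the condition of Theorem 2(c). Hence the integrals
$$
\int e^{x\mu}\prod_jf_j(z,\mu)^{s_j}\,d\mu\tag{4.8}
$$
give an irreducible rational solution of (1.3) of rank $\deg f$. Every admissible curve therefore occurs.

(iii) For $r=2$ the curve is a pair of lines or a smooth conic, whatever the number of poles. Put
$$
Y=\begin{pmatrix}z&1\\-1&-z\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
and, for a constant $\theta$,
$$
U=Y+\frac{\theta}{x}J,\qquad N=\frac{xzY+(\theta z+\frac12)J}{z^2-1}.\tag{4.9}
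$$
Commutativity reduces to the identity $zY-(z^2-1)\partial_zY+\frac12[J,Y]=0$. This is a rational family of fifth Painlevé type, with curve $\mu^2=z^2-1$.

(iv) Let $a(z,\mu)$ and $b(z,\mu)$ be generic polynomials of degrees $2$ and $3$. The roots of $y^3+ay+b$ define the two dimensional reflection representation of $S_3$ on the complement of Zariski's six-cuspidal sextic $4a^3+27b^2=0$. Theorem 2 gives an irreducible rational solution of rank $6$. The dual curve has degree $30-18=12$, so every JMMS family in this gauge class has $\sum\operatorname{rk}N_i\ge12$.

The classification assumes that $B$ has distinct eigenvalues and that the dependence on $x$ is rational. Repeated eigenvalues and algebraic dependence would require a different argument to exclude fractional powers in Step 5, and are not treated here.
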